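\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Eg}[Th]{Example}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\Fq{\mathbb{F}_q}
\def\Gr{\mathrm{Gr}_q}
\def\Fl{\mathrm{Fl}_q}
\def\Mat{\mathrm{Mat}}
\def\inv{\operatorname{inv}}

\title{Schubert Varieties for Key Polynomials and Hall--Littlewood Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime power $q$ we construct a Grassmannian and a flag space, twisted by Frobenius, whose Schubert classes are the symmetric and the non-symmetric Hall--Littlewood polynomials at $t=1/q$. This identifies the truncated Hall algebra with a Chow ring. A limit of the construction, valid in every characteristic, gives the key polynomials.
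\end{abstract}

\section{Introduction}

Key polynomials belong to a family with one parameter. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
$$\partial_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad \pi_i=\partial_ix_i,\qquad \tilde\pi_i=(1-t)\pi_i+ts_i .$$
The \emph{$t$-key polynomials} $\kappa_\alpha(x;t)$, $\alpha\in\mathbb{Z}_{\ge0}^n$, are determined by
$$\kappa_\lambda(x;t)=x^\lambda\ \text{ for a partition }\lambda,\qquad
\kappa_{s_i\alpha}(x;t)=\tilde\pi_i\kappa_\alpha(x;t)\ \text{ for }\alpha_i>\alpha_{i+1}.$$
At $t=0$ they are the key polynomials $\kappa_\alpha(x)$. In general they are non-symmetric versions of the Hall--Littlewood polynomials $P_\lambda(x;t)$. They arise from the permuted basement Macdonald polynomials when the other Macdonald parameter is zero, see Alexandersson \cite{Al19}.

These polynomials have many combinatorial models. Borodin and Wheeler \cite{BW22} gave a vertex model, and Xiao, Xiong and Zhang \cite{XXZ} extended its specialization at $t=0$ to hybrid pipe dreams. Their work transfers to key polynomials a piece of the combinatorics of Schubert polynomials. In the Schubert case there is a geometry behind the combinatorics: the polynomials are the classes of Schubert varieties, and of matrix Schubert varieties \cite{KM05}. It is natural to ask for varieties that play this role for $\kappa_\alpha(x;t)$ and $P_\lambda(x;t)$.

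The symmetric case of the question has some history. The values $t=0$ and $t=-1$ give the Schubert classes of ordinary and isotropic Grassmannians \cite{Pr91}. For $t$ a root of unity, Totaro \cite{To03} found a Hall--Littlewood basis in a ring attached to the complex reflection group $G(r,1,N)$, and proposed it as a Schubert basis. Pragacz \cite{Pr15} wrote $P_\lambda(x;t)$ as a Gysin image, with $t$ a formal variable adjoined to the Chow ring. Nakagawa and Naruse \cite{NN17} generalized his formula, and remarked that no geometric meaning of these polynomials was apparent. There are interpretations of a different kind, in which $t$ records point counts \cite{Vi13}, a torus weight in $K$-theory \cite{Lu85}, or the parameter of a motivic Chern class \cite{MNS}. As far as we know, none of them presents the polynomials as fundamental classes of subvarieties. For keys, Nguyen-Dang and Wang \cite{NW26} recently realized the normalized polynomials as volume polynomials, using Bott--Samelson towers.

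In this paper we answer the question for $t=1/q$, where $q$ is any prime power, and for $t=0$. We construct two smooth proper stacks $\Gr$ and $\Fl$. Their Schubert varieties are defined by rank conditions, and the classes of these varieties are bases of the rational Chow rings. Up to explicit powers of $q$, the classes are $P_\lambda(x;1/q)$ and $\kappa_\alpha(x;1/q)$ (Theorem \ref{thm:main}). The case $t=0$ is Theorem \ref{thm:key}.

We give two applications. First, the structure constants of $\Gr$ count subgroups of finite abelian $p$-groups when $q=p$ (Corollary \ref{coro:Hall}). It is classical that the leading coefficients of Hall polynomials are Schubert intersection numbers, see \cite{Fu00}. Here the Hall numbers themselves appear in a Schubert calculus. Second, modulo a suitable prime, Totaro's ring is a subring of the Chow ring of $\Gr$, and his basis is represented by algebraic cycles (Corollary \ref{coro:Totaro}).

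Our approach rests on the fact that Frobenius multiplies Chern roots by $q$. A map from a vector bundle to its Frobenius pullback therefore has weights $q(x_i-tx_j)$, which are the factors occurring in Hall--Littlewood polynomials. Where the map is invertible, Lang's theorem turns our varieties into unions of linear spaces indexed by flags over $\Fq$. The recursion for $\kappa_\alpha(x;t)$ then comes from the Bruhat decomposition of $GL_2(\Fq)$.

Several ingredients are borrowed. Frobenius twists of Chern roots were used for $G$-zips by Brokemper \cite{Br18} and for Deligne--Lusztig varieties by Kim \cite{Kim}. Sweeping by a minimal parabolic subgroup is the standard way to produce divided differences, as for matrix Schubert varieties. Our dimension count is the one for the Steinberg variety \cite{CG97}, and our cells are modeled on those of Reineke \cite{Re05}.

Some questions remain. We do not reach the second Macdonald parameter. The comparison with the Hall algebra uses the classical theorem of Hall and Littlewood, and gives no bijection. We also do not know whether hybrid pipe dreams index the components of degenerations of our varieties.

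Section \ref{sec:spaces} defines the spaces, states the results, and reduces the computation of the classes to the exchange of two adjacent parts of $\alpha$. Section \ref{sec:swap} carries out this exchange. Section \ref{sec:Chow} determines the Chow rings and proves the applications.

\section{Twisted Grassmannians}\label{sec:spaces}

\subsection{The spaces}

Fix $n,N\ge1$ and a power $q$ of a prime $p$. Put $t=1/q$, $\Bbbk=\overline{\mathbb F}_q$, $V=\Bbbk^n$ and $G=GL_n$. Let $B$ and $T$ be the groups of lower triangular and of diagonal matrices. A superscript $(q)$ raises every entry to the $q$-th power. All compositions and partitions have $n$ parts in $\{0,\dots,N\}$ unless we say otherwise. We write
$$\inv(\alpha)=\#\{k<m:\alpha_k<\alpha_m\},\qquad d(\lambda)=\#\{k<m:\lambda_k>\lambda_m\}.$$

Let $\A=\Mat_{n\times n}\times\Mat_{n\times N}$, with points $z=(\phi,v)$. The columns of $v$ are $v_1,\dots,v_N$. The group $G$ acts linearly by
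\begin{equation}\label{eq:action}
g\cdot(\phi,v)=(g^{(q)}\phi g^{-1},\,gv).
\end{equation}
Let $\A_B$ be the subspace where $\phi$ is lower triangular. A superscript $\circ$ denotes the open set where the matrix $[\phi\,|\,v^{(q)}]$ has rank $n$. We define the quotient stacks
$$\Gr=[\A^\circ/G],\qquad \Fl=[\A_B^\circ/B].$$
Both are smooth of dimension $nN$. Thus $\Gr$ classifies bundles $E$ of rank $n$, with $N$ sections and a map $\phi$ to the Frobenius pullback $F^*E$, such that $E\oplus\mathcal O^N\to F^*E$ is onto.

Chow rings of quotient stacks are equivariant Chow rings \cite{EG98}. We have $A^*_B(\A_B)=A^*_T(\A_B)=\mathbb Z[x_1,\dots,x_n]$, and $A_G^*(\A)$ is the ring $\Lambda_n$ of symmetric polynomials. The $x_m$ are the Chern roots of $E$. The hyperplanes $\phi_{mk}=0$ and $v_{mj}=0$ have $T$-equivariant classes $qx_m-x_k$ and $x_m$.

A point $z$ gives a semilinear operator $\psi(u)=(\phi u)^{(1/q)}$ on $V$, and \eqref{eq:action} conjugates $\psi$ by $g$. We call a subspace $S$ \emph{stable} if $\psi(S)\subset S$, that is, $\phi S\subset S^{(q)}$. Let
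$$S_j(z)=\text{the smallest stable subspace containing }v_1,\dots,v_j .$$
For a partition $\lambda$ with conjugate $\lambda'$, the \emph{Schubert variety} of $\lambda$ is
$$Y_\lambda=\{z\in\A:\ \dim S_j(z)\le n-\lambda_j'\ \text{ for }1\le j\le N\}.$$

Call $m$ a \emph{pivot} of $S$ if some vector of $S$ has its first nonzero coordinate in position $m$. The \emph{type} of $z\in\A_B$ is the composition $\alpha$ with
$$\alpha_m=\#\{j: m\text{ is not a pivot of }S_j(z)\}.$$
It is constant on $B$-orbits. The \emph{Schubert variety} $X_\alpha\subset\A_B$ is the closure of the set of points of type $\alpha$. We use the same symbols for the closed substacks of $\Gr$ and $\Fl$ that $Y_\lambda$ and $X_\alpha$ define.

\subsection{Main theorem}

\begin{Th}\label{thm:main}
The varieties $X_\alpha$ and $Y_\lambda$ are irreducible of codimensions $|\alpha|$ and $|\lambda|$. Their classes in $\mathbb Z[x_1,\dots,x_n]$ are
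$$[X_\alpha]=q^{\inv(\alpha)}\kappa_\alpha(x;1/q),\qquad [Y_\lambda]=q^{d(\lambda)}P_\lambda(x;1/q).$$
The $[X_\alpha]$ form a basis of $A^*(\Fl)_{\mathbb Q}$, and the $[Y_\lambda]$ form a basis of $A^*(\Gr)_{\mathbb Q}$. The kernel of $\Lambda_n\otimes\mathbb Q\to A^*(\Gr)_{\mathbb Q}$ is spanned by the $P_\lambda(x;1/q)$ with $\lambda_1>N$.
\end{Th}

\begin{Eg}
Let $n=2$, $N=1$, $\phi=\left(\begin{smallmatrix}a&0\\ b&c\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}y\\ w\end{smallmatrix}\right)$. Then $Y_{(1,0)}\cap\A_B$ is cut out by
$$\det[\,v^{(q)}\,|\,\phi v\,]=y\cdot(by^q+cy^{q-1}w-aw^q).$$
The two factors define $X_{(1,0)}$ and $X_{(0,1)}$. Their classes are $x_1$ and $(q-1)x_1+qx_2=q\,\tilde\pi_1x_1$.
\end{Eg}

As $q\to\infty$, the rescaled weight $x_m-tx_k$ of $\phi_{mk}$ tends to $x_m$. This suggests the following limit, which makes sense over any algebraically closed field. Let $B$ act on $\A_B$ by left multiplication on $[\phi\,|\,v]$, and let $\mathrm{Fl}_\infty$ be the quotient of the locus where this matrix has rank $n$. Put
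$$U_\alpha=\{v\in\Mat_{n\times N}: v_{mj}=0\text{ for }j\le\alpha_m\},\qquad
Z_\alpha=\overline{\{(b,bu):b\in B,\ u\in U_\alpha\}}\subset\A_B .$$
The zeros prescribed in $U_\alpha$ form the skyline diagram of $\alpha$.

\begin{Th}\label{thm:key}
The class of $Z_\alpha$ is the key polynomial $\kappa_\alpha(x)$. The variety $\mathrm{Fl}_\infty$ is smooth and projective, and the $[Z_\alpha]$ form a $\mathbb Z$-basis of its Chow ring.
\end{Th}

So each hybrid pipe dream formula of \cite{XXZ} computes the multidegree of $Z_\alpha$.

\subsection{Hall algebra and roots of unity}

Let $\mathfrak o$ be a discrete valuation ring with maximal ideal $\mathfrak p$ and residue field $\Fq$. Put $M_\lambda=\bigoplus_m\mathfrak o/\mathfrak p^{\lambda_m}$. The Hall number $g^\nu_{\lambda\mu}$ counts the submodules of $M_\nu$ isomorphic to $M_\mu$ with quotient isomorphic to $M_\lambda$. Let $m_j(\lambda)$ be the number of parts equal to $j$, and put
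$$c(\lambda)=d(\lambda)+\sum_m(m-1)\lambda_m,\quad \lambda^\vee=(N-\lambda_n,\dots,N-\lambda_1),\quad
\Gamma_\lambda=\prod_{j=0}^N|GL_{m_j(\lambda)}(\Fq)|.$$
By Lang's theorem, the smallest Schubert variety $Y_{(N^n)}\subset\Gr$ is a point with automorphism group $GL_n(\Fq)$. The degree map $\int$ takes the value $1/|GL_n(\Fq)|$ on it.

\begin{Coro}\label{coro:Hall}
In $A^*(\Gr)_{\mathbb Q}$ we have
$$[Y_\lambda][Y_\mu]=\sum_\nu q^{c(\lambda)+c(\mu)-c(\nu)}g^\nu_{\lambda\mu}\,[Y_\nu],\qquad
\int[Y_\lambda][Y_{\mu^\vee}]=\frac{\delta_{\lambda\mu}}{\Gamma_\lambda}.$$
Moreover, $q^{c(\lambda)}\Gamma_\lambda\int[Y_{\lambda^\vee}]\,c_1(E)^{|\lambda|}$ is the number of composition series of $M_\lambda$.
\end{Coro}

The last statement is the analogue of Schubert's formula for the degree of a Schubert variety.

\begin{Eg}
For $n=N=2$ we get $[Y_{(1,0)}]^2=q\,[Y_{(2,0)}]+q(q+1)[Y_{(1,1)}]$. When $q=p$, this records that $\mathbb Z/p^2$ has one subgroup of order $p$, while $(\mathbb Z/p)^2$ has $p+1$.
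\end{Eg}

The ring studied by Totaro \cite{To03} is
$$C(r,N)=\mathbb Z[y_1,\dots,y_N]^{S_N}\big/\big(e_j(y_1^r,\dots,y_N^r):1\le j\le N\big),$$
where $e_j$ is the elementary symmetric polynomial. For $r=2$ it is the cohomology ring of the Lagrangian Grassmannian. Let $\mathcal K$ be the kernel of $E\oplus\mathcal O^N\to F^*E$, a bundle of rank $N$ on $\Gr$.

\begin{Coro}\label{coro:Totaro}
Let $l\ne p$ be a prime such that $q$ has order $r\ge2$ modulo $l$, and let $n\ge(r-1)N$. Then $e_j(y)\mapsto c_j(\mathcal K)$ embeds $C(r,N)\otimes\mathbb F_l$ in $A^*(\Gr)\otimes\mathbb F_l$. A basis of the image is given by the $[Y_\lambda]$ with $m_j(\lambda)<r$ for all $j\ge1$.
\end{Coro}

By Dirichlet's theorem, every $r\ge2$ occurs for suitable $l$ and $q$.

\subsection{Preparation for the proof}

We use Lang's theorem \cite{La56} in the following form. For a connected linear algebraic group $H$ over $\Fq$, the map $h\mapsto h^{(q)}h^{-1}$ is finite, \'etale and surjective. Hence a coset of a connected $\Fq$-subgroup that is fixed by Frobenius contains a rational point.

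It also follows that a semilinear operator $\psi$ as above is the direct sum of a nilpotent operator and an operator with a basis of fixed vectors. In particular $\psi-1$ is surjective, and every nonzero space has a stable line.

The next proposition shows that $\Gr$ is compact and is a union of cells.

\begin{Prop}\label{prop:proper}
The action of $G$ on $\A^\circ$ has finite stabilizers and a projective geometric quotient. The morphism $\Fl\to\Gr$ is projective. For each $\lambda$, the orbits in $\A^\circ$ with $\dim S_j(z)=n-\lambda'_j$ for all $j$ have a system of representatives that is an affine space of dimension $nN-|\lambda|$.
\end{Prop}

\begin{proof}
We apply the numerical criterion \cite[Proposition 2.5]{Ki94} to the character $\det$. It says that $z$ is semistable (resp., stable) in the sense of invariant theory if and only if $\langle\det,\rho\rangle\ge0$ (resp., $>0$) for every nontrivial one-parameter subgroup $\rho$ such that $\lim_{s\to0}\rho(s)z$ exists.

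After a change of basis, $\rho(s)=\mathrm{diag}(s^{a_1},\dots,s^{a_n})$. Suppose that the limit exists and that the smallest exponent $a_m$ is negative. Then $qa_m-a_k<0$ for all $k$, so row $m$ of $[\phi\,|\,v]$ vanishes and $z\notin\A^\circ$. Hence all points of $\A^\circ$ are stable. Conversely, if $z\notin\A^\circ$, a change of basis makes the first row vanish. Then $a=(-1,0,\dots,0)$ shows that $z$ is not semistable.

Scalar matrices act on $\A$ with the positive weights $q-1$ and $1$, so all invariant functions are constant. The quotient is therefore projective. The second assertion holds because $G\times^B\A_B$ is closed in $G/B\times\A$.

For the last assertion, put $S_0=0$, $S_j=S_j(z)$ and $b_j=\dim S_j/S_{j-1}$. The vectors $\psi^av_j$ with $0\le a<b_j$ form a basis of $S_N$. The condition $z\in\A^\circ$ says that $\psi$ is bijective on $V/S_N$. Choose a fixed basis of this quotient. It lifts to fixed vectors of $V$, since $\psi-1$ is surjective on $S_N$. In the resulting basis of $V$, the point $z$ is determined by the coordinates of the $N$ vectors $\psi^{b_j}v_j\in S_j$. These coordinates are invariants of the orbit, and they can be chosen freely. Their number is $\sum_j(n-\lambda_j')=nN-|\lambda|$.
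\end{proof}

By \cite[Theorem 3]{EG98}, the rational Chow groups of $\Gr$ are those of this projective quotient.

The formula for $[X_\alpha]$ reduces to two cases.
\begin{enumerate}
\item[(a)] If $\alpha$ is a partition, then $[X_\alpha]=x^\alpha$.
\item[(b)] If $\alpha_i>\alpha_{i+1}$, then $[X_\alpha]+[X_{s_i\alpha}]=\partial_i\big((qx_i-x_{i+1})[X_\alpha]\big)$.
\end{enumerate}
Indeed, $\partial_i((x_i-x_{i+1})f)=f+s_if$ gives
$$\partial_i\big((qx_i-x_{i+1})f\big)-f=(q-1)\pi_if+s_if=q\,\tilde\pi_if,$$
and $\inv(s_i\alpha)=\inv(\alpha)+1$ in case (b).

\section{Exchanging two parts}\label{sec:swap}

Let $P$ be the parabolic subgroup generated by $B$ and $s_i$. In this section $H$ is one of $B$, $P$, $G$. Its closure $\overline H$ in $\Mat_{n\times n}$ is a linear space, and we put $\A_H=\overline H\times\Mat_{n\times N}$. Thus $\A_B$ is the hyperplane $\phi_{i,i+1}=0$ in $\A_P$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $V$. Define a flag $S^\alpha$ by $S^\alpha_j=\mathrm{span}(\mathbf e_m:\alpha_m<j)$, so that $U_\alpha=\{v:v_j\in S_j^\alpha\text{ for all }j\}$. The stabilizer $H_\alpha$ of $S^\alpha$, or equivalently of $U_\alpha$, is the set of invertible elements of the linear space
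$$\overline H_\alpha=\{\phi\in\overline H:\phi_{mk}=0\text{ whenever }\alpha_m>\alpha_k\}.$$
In particular it is connected. By the Bruhat decomposition, each flag in the $G$-orbit of $S^\alpha$ lies in $B\cdot S^\beta$ for a unique rearrangement $\beta$ of $\alpha$, determined by its pivots. The orbit $B\cdot S^\beta$ has dimension $\inv(\beta)$.

Put
$$L_\alpha^H=\overline H_\alpha\times U_\alpha,\qquad
\widetilde X^H_\alpha=H\times^{H_\alpha}L^H_\alpha,\qquad
X_\alpha^H=\overline{H\cdot L_\alpha^H}\subset\A_H .$$
The variety $\widetilde X^H_\alpha$ is smooth and irreducible. Since $\dim\overline H_\alpha=\dim H_\alpha$, its dimension is $\dim\A_H-|\alpha|$. A point $z\in\A_H$ lies in $H\cdot L^H_\alpha$ exactly when some flag $S\in H\cdot S^\alpha$ consists of stable subspaces and satisfies $v_j\in S_j$ for all $j$.

\subsection{The invertible locus}

By Lang's theorem, the map
$$\theta_H:H\times\Mat_{n\times N}\to\A_H,\qquad(h,u)\mapsto h\cdot(1,u)=(h^{(q)}h^{-1},hu)$$
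is a finite \'etale cover of the open set where $\phi$ is invertible. Let $\Sigma^H_\alpha$ be the reduced union of the linear spaces $cU_\alpha$ with $c\in H(\Fq)$.

\begin{Lemma}\label{lem:Lang}
We have $\theta_H^{-1}(X^H_\alpha)=H\times\Sigma_\alpha^H$ as schemes, and $\widetilde X^H_\alpha\to X^H_\alpha$ is birational. In particular $X^H_\alpha$ is irreducible of codimension $|\alpha|$ in $\A_H$.
\end{Lemma}

\begin{proof}
The base change of $\widetilde X_\alpha^H$ along $\theta_H$ is \'etale over $\widetilde X^H_\alpha$, hence reduced. Its points are the triples $(gH_\alpha,h,u)$ with $g^{-1}h\cdot(1,u)\in L^H_\alpha$. With $c=h^{-1}g$, this condition reads
$$(c^{(q)})^{-1}c\in H_\alpha,\qquad u\in cU_\alpha .$$
So $cH_\alpha$ is fixed by Frobenius, and it has a representative in $H(\Fq)$. The base change is therefore the disjoint union of the varieties $H\times cU_\alpha$ over $c\in H(\Fq)/H_\alpha(\Fq)$.

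The spaces $cU_\alpha$ are distinct and have the same dimension. Thus the base change has closed image $H\times\Sigma^H_\alpha$, and maps isomorphically over a dense open subset of this image. The scheme $\theta_H^{-1}(X_\alpha^H)$ is reduced because $\theta_H$ is \'etale. Both assertions follow.
\end{proof}

\begin{Lemma}\label{lem:identify}
We have $X_\alpha=X_\alpha^B$ and $Y_\lambda=X^G_\lambda$. As sets, $Y_\lambda\cap\A_B=\bigcup_\beta X_\beta$, where $\beta$ runs over the rearrangements of $\lambda$.
\end{Lemma}

\begin{proof}
If $z$ has type $\alpha$, then the flag $(S_j(z))_j$ lies in $B\cdot S^\alpha$, so $z\in X^B_\alpha$. Conversely, consider the $u\in U_\alpha$ whose free entries are linearly independent over $\Fq$ in each column. They form a dense open subset of $U_\alpha$. For $\phi=1$ the stable subspaces are those defined over $\Fq$, so $(1,u)$ has type $\alpha$. The $B$-orbits of these points are dense in $X^B_\alpha$ by Lemma \ref{lem:Lang}. Hence $X_\alpha=X^B_\alpha$.

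The set $G\cdot L^G_\lambda$ is closed because $G/G_\lambda$ is projective, and it is contained in $Y_\lambda$. Now let $z\in Y_\lambda$ and put $S_{N+1}=V$. Since every nonzero space has a stable line, we can choose stable subspaces $S_N,\dots,S_1$, in this order, with
$$S_j(z)\subset S_j\subset S_{j+1},\qquad\dim S_j=n-\lambda_j'.$$
So $z\in G\cdot L_\lambda^G$. If also $z\in\A_B$, then $S\in B\cdot S^\beta$ for some $\beta$, and $z\in B\cdot L^B_\beta\subset X_\beta$. The inclusion $X_\beta\subset Y_\lambda$ holds because $Y_\lambda$ is closed and contains $B\cdot L^B_\beta$.
\end{proof}

For a partition $\lambda$ we have $B_\lambda=B$. So $X_\lambda=\overline B\times U_\lambda$ has class $x^\lambda$, which is case (a).

Next, $[Y_\lambda]$ is the push-forward of $[\widetilde X^G_\lambda]$ by Lemmas \ref{lem:Lang} and \ref{lem:identify}. Localization on $G/G_\lambda$ gives
$$[Y_\lambda]=\sum_{w}w\Big(x^\lambda\prod_{\lambda_m>\lambda_k}\frac{qx_m-x_k}{x_m-x_k}\Big),$$
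where $w$ runs over the cosets in $S_n$ of the stabilizer of $\lambda$. This equals $q^{d(\lambda)}P_\lambda(x;t)$ by \cite[III (2.2)]{Mac95}.

\subsection{Sweeping and cutting}

We now prove case (b). Assume $\alpha_i>\alpha_{i+1}$, and put $\gamma=s_i\alpha$ and $W=X^P_\alpha$. Let $\lambda$ be the decreasing rearrangement of $\alpha$.

\emph{The class of $W$.} Every $\phi\in\overline P_\alpha$ has $\phi_{i,i+1}=0$. Hence $P_\alpha=B_\alpha$, $L^P_\alpha=L^B_\alpha$ and $\widetilde X^P_\alpha=P\times^B\widetilde X^B_\alpha$. The birational map $\widetilde X_\alpha^P\to W$ factors through $P\times^BX_\alpha$, so $P\times^BX_\alpha\to W$ is birational too. The class of $X_\alpha$ in $\A_P$ is $(qx_i-x_{i+1})[X_\alpha]$. Localization on $P/B\cong\mathbb P^1$ now gives
\begin{equation}\label{eq:W}
[W]=\partial_i\big((qx_i-x_{i+1})[X_\alpha]\big).
\end{equation}
The variety $W$ contains $P\times\{0\}$, so it is not contained in the hyperplane $\A_B$. Therefore \eqref{eq:W} is also the class of the scheme $D=W\cap\A_B$ in $\A_B$, and every component of $D$ has codimension $|\alpha|$ there.

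\emph{The components of $D$.} We have $W\subset Y_\lambda$. By Lemma \ref{lem:identify}, $D$ lies in the union of the varieties $X_\beta$ over the rearrangements $\beta$ of $\alpha$. All of these have codimension $|\alpha|$. So each component of $D$ is one of the $X_\beta$. In particular it meets the invertible locus, and its multiplicity can be computed there.

\emph{The multiplicities.} The scheme $\theta_P^{-1}(\A_B)$ is smooth. It contains $B\times\Mat_{n\times N}$ as a closed subvariety of the same dimension, hence as a connected component. On this component $\theta_P$ restricts to $\theta_B$. Lemma \ref{lem:Lang} then gives, as schemes,
$$\theta_B^{-1}(D)=(P\times\Sigma^P_\alpha)\cap(B\times\Mat_{n\times N})=B\times\Sigma^P_\alpha .$$
Let $B_2$ be the group of lower triangular matrices in the copy of $GL_2$ at positions $i,i+1$. It stabilizes $U_\alpha$, because $\alpha_i>\alpha_{i+1}$. The Bruhat decomposition
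$$P(\Fq)=B(\Fq)\sqcup B(\Fq)\,s_i\,B_2(\Fq)$$
shows that $\Sigma_\alpha^P=\Sigma^B_\alpha\cup\Sigma^B_\gamma$. The unions $\Sigma^B_\beta$ for different $\beta$ have no common component. So $D$ is generically reduced, and its components are the two distinct varieties $X_\alpha$ and $X_\gamma$. Together with \eqref{eq:W}, this proves (b).

\subsection{The limit $t=0$}\label{subsec:key}

In this subsection the field is any algebraically closed field, and $H$ acts on $\A_H$ by left multiplication. Let $Z^H_\alpha$ be the closure of $\{(h,hu):h\in H,\ u\in U_\alpha\}$. It is irreducible of codimension $|\alpha|$. On the invertible locus it is the smooth scheme defined by $\phi^{-1}v\in U_\alpha$. For a partition $\lambda$ we have $Z_\lambda=\overline B\times U_\lambda$, of class $x^\lambda$.

Let $\alpha_i>\alpha_{i+1}$ and $\gamma=s_i\alpha$. We show that $[Z_\gamma]=\pi_i[Z_\alpha]$.

The map $P\times^BZ_\alpha\to Z^P_\alpha$ is birational, since an invertible $\phi$ determines the point $\phi B$ of $P/B$. The hyperplane $\A_B\subset\A_P$ now has class $x_i$. So $[Z^P_\alpha]=\partial_i(x_i[Z_\alpha])$. The equivariant linear automorphism $(\phi,v)\mapsto(\phi s_i,v)$ of $\A_P$ maps $Z_\alpha^P$ onto $Z^P_\gamma$. Hence the hyperplane section $D=Z^P_\gamma\cap\A_B$ has class $\pi_i[Z_\alpha]$ and pure codimension $|\gamma|$ in $\A_B$. On the invertible locus, $D$ coincides with $Z_\gamma$ as a scheme. It remains to exclude other components.

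For each point of $Z^P_\gamma$ there is a flag $S$ in the closure of $P\cdot S^\gamma$ such that, with $S_{N+1}=V$,
\begin{equation}\label{eq:incidence}
v_j\in S_j\ \text{ for all }j,\qquad\phi\,\mathbf e_k\in S_{\gamma_k+1}\ \text{ for all }k.
\end{equation}
For the point $(h,hu)$ we can take $S=hS^\gamma$, and the general case follows because the flag variety is projective. The orbit $P\cdot S^\gamma$ is the union of $B\cdot S^\alpha$ and the dense orbit $B\cdot S^\gamma$. Let $S\in B\cdot S^\beta$. The rank of the projection of $S_j$ to the first $m$ coordinates is lower semicontinuous, so
\begin{equation}\label{eq:Bruhat}
\#\{k\le m:\beta_k<j\}\le\#\{k\le m:\gamma_k<j\}\quad\text{for all }m,j.
\end{equation}

The triples $(S,\phi,v)$ with $S\in B\cdot S^\beta$ and $(\phi,v)\in\A_B$ that satisfy \eqref{eq:incidence} form a vector bundle over $B\cdot S^\beta$. Its fiber at $S^\beta$ is given by $v\in U_\beta$ and by $\phi_{mk}=0$ for $\gamma_k<\beta_m$. So its total dimension is
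$$\dim\A_B-|\gamma|+\sum_m\Big(\#\{k\le m:\beta_k<\beta_m\}-\#\{k\le m:\gamma_k<\beta_m\}\Big).$$
Every summand is $\le0$ by \eqref{eq:Bruhat}. If $\beta\ne\gamma$, take the first $m$ with $\beta_m\ne\gamma_m$. Then \eqref{eq:Bruhat} forces $\gamma_m<\beta_m$, and the $m$-th summand is negative. So such a $\beta$ contributes no component of $D$.

For $\beta=\gamma$ the image of the bundle is $B\cdot L^B_\gamma$. It lies in $Z_\gamma$, because $\phi^{-1}v\in U_\gamma$ at the points of $L^B_\gamma$ with $\phi$ invertible, and these are dense. Therefore $[Z_\gamma]=[D]=\pi_i[Z_\alpha]$. By induction, $[Z_\alpha]=\kappa_\alpha(x)$ for all $\alpha$.

\section{Chow rings}\label{sec:Chow}

We recall some facts from \cite[Chapter III]{Mac95}. Partitions in these facts may have arbitrarily large parts. The $P_\lambda$ form a basis of $\Lambda_n[t]$ over $\mathbb Z[t]$. Put $Q_\lambda=b_\lambda(t)P_\lambda$, where $b_\lambda(t)=\prod_{j\ge1}\prod_{a=1}^{m_j(\lambda)}(1-t^a)$. The one-row polynomials $Q_j$ satisfy
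\begin{equation}\label{eq:Q}
\sum_{j\ge0}Q_ju^j=\prod_m\frac{1-tx_mu}{1-x_mu},\qquad
Q_j=(1-t)\sum_mx_m^j\prod_{k\ne m}\frac{x_m-tx_k}{x_m-x_k}\quad(j\ge1).
\end{equation}
By the raising operator formula (2.15$'$) and by (2.16) of that chapter, the $Q_\lambda$ have the same $\mathbb Z[t]$-span as the products $Q_{\mu_1}Q_{\mu_2}\cdots$, and $Q_\lambda$ involves only products with $\mu_1\ge\lambda_1$. By the Pieri rule (5.7), $Q_jP_\mu$ involves only $P_\lambda$ with $\lambda_1\ge j$. So the ideal $J=(Q_j:j>N)$ satisfies
\begin{equation}\label{eq:J}
\mathrm{span}(Q_\lambda:\lambda_1>N)\subset J\subset\mathrm{span}(P_\lambda:\lambda_1>N).
\end{equation}

\subsection{The Grassmannian}

\begin{Prop}\label{prop:Chow}
With $t=1/q$, we have $A^*(\Gr)[1/p]=\Lambda_n[1/p]/J$.
\end{Prop}

\begin{proof}
By excision, the kernel of $\Lambda_n\to A^*(\Gr)$ is the image of $A_*^G(\mathcal N)$, where $\mathcal N=\A\setminus\A^\circ$. Consider
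$$\widetilde{\mathcal N}=\{([\eta],\phi,v):\ \eta^{(q)}\phi=0,\ \eta v=0\}\subset\mathbb P^{n-1}\times\A,$$
where $\eta$ is a nonzero row vector. This is a vector bundle over $\mathbb P^{n-1}$, and it maps properly onto $\mathcal N$.

The equation $\eta^{(q)}[\phi\,|\,v^{(q)}]=0$ is linear in $\eta^{(q)}$. So a point of $\mathcal N$ over any field lifts to $\widetilde{\mathcal N}$ over a purely inseparable extension. The same is true for the mixed spaces defining equivariant Chow groups, because $GL_n$-torsors over fields are trivial. Hence $A_*^G(\widetilde{\mathcal N})\to A_*^G(\mathcal N)$ is onto after inverting $p$.

The $\Lambda_n$-module $A_*^G(\widetilde{\mathcal N})$ is generated by the powers of the hyperplane class $\xi$. Over the $m$-th fixed point of $\mathbb P^{n-1}$, the class $\xi$ restricts to $x_m$, and the fiber is defined by the vanishing of row $m$ of $[\phi\,|\,v]$. By localization and \eqref{eq:Q}, the image of $\xi^a$ in $\Lambda_n$ is
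$$\sum_m\frac{x_m^{N+a}\prod_k(qx_m-x_k)}{\prod_{k\ne m}(x_m-x_k)}=q^n\,Q_{N+1+a}.$$
These classes generate $J$.
\end{proof}

Over $\mathbb Q$ we have $b_\lambda(1/q)\ne0$, so the inclusions in \eqref{eq:J} are equalities. This proves the statements about $A^*(\Gr)_{\mathbb Q}$ in Theorem \ref{thm:main}.

\subsection{The flag spaces}

\begin{Lemma}\label{lem:triangular}
The $\kappa_\alpha(x;t)$ with $\alpha\in\{0,\dots,N\}^n$ form a $\mathbb Z[t]$-basis of the polynomials of degree at most $N$ in each variable.
\end{Lemma}

\begin{proof}
The polynomial $\tilde\pi_ix^\beta$ is a combination of $x^\beta$, of $x^{s_i\beta}$, and of monomials whose exponents in positions $i,i+1$ lie strictly between $\beta_i$ and $\beta_{i+1}$. The latter monomials have a smaller sum of squares of exponents. If $\beta_i>\beta_{i+1}$, then $x^{s_i\beta}$ has coefficient $1$. By induction, $\kappa_\alpha(x;t)-x^\alpha$ involves only monomials $x^\beta$ with $\beta\in\{0,\dots,N\}^n$ for which the pair $(\sum_m\beta_m^2,\inv(\beta))$ is lexicographically smaller than that of $\alpha$.
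\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $I$ be the kernel of $\mathbb Q[x]\to A^*(\Fl)_{\mathbb Q}$. By excision, $I$ is the image of the rational $T$-equivariant Chow group of $\widetilde{\mathcal N}\cap(\mathbb P^{n-1}\times\A_B)$. Divide this space into $n$ pieces according to the position $m$ of the last nonzero entry of $\eta$. The $m$-th piece is a vector bundle over $\mathbb A^{m-1}$ whose fibers have codimension $m+N$ in $\A_B$. Its equivariant Chow group is generated over $\mathbb Q[x]$ by its fundamental class. Hence $I$ is generated by at most $n$ elements of degree $N+1$.

Keeping the first $m$ rows of $v$ and the upper left $m\times m$ block of $\phi$ maps $\Fl$ to the twisted Grassmannian of rank $m$. So $f_m=Q_{N+1}(x_1,\dots,x_m;t)$ lies in $I$, by Proposition \ref{prop:Chow}. In the lexicographic order with $x_n>\dots>x_1$, the leading term of $f_m$ is $(1-t)x_m^{N+1}$. The $f_m$ are thus linearly independent, so they generate $I$. They form a Gr\"obner basis, because their leading terms are pairwise coprime. The monomials with all exponents at most $N$ are therefore a basis of $\mathbb Q[x]/I$. By Lemma \ref{lem:triangular}, so are the $[X_\alpha]$.
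\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:key}]
Let $R_m$ be the span of the first $m$ rows of $[\phi\,|\,v]$. This identifies $\mathrm{Fl}_\infty$ with the variety of flags $R_1\subset\dots\subset R_n$ in which $R_m$ has dimension $m$ and is supported on the first $m$ and the last $N$ coordinates. It is a tower of $n$ bundles with fiber $\mathbb P^N$ and hyperplane classes $x_1,\dots,x_n$. So the monomials with all exponents at most $N$ are a $\mathbb Z$-basis of its Chow ring. Now apply Section \ref{subsec:key} and Lemma \ref{lem:triangular} at $t=0$.
\end{proof}

\subsection{The applications}

\begin{proof}[Proof of Corollary \ref{coro:Hall}]
By \cite[III (3.4)]{Mac95}, the elements $u_\lambda=q^{-\sum_m(m-1)\lambda_m}P_\lambda(x;1/q)$ multiply with structure constants $g^\nu_{\lambda\mu}$. Theorem \ref{thm:main} says that $[Y_\lambda]=q^{c(\lambda)}u_\lambda$. This gives the product formula.

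A submodule of $M_{(N^n)}$ with quotient $M_\lambda$ is isomorphic to $M_{\lambda^\vee}$, by the Smith normal form. So $\int[Y_\lambda][Y_{\mu^\vee}]=0$ unless $\lambda=\mu$. Put $\delta=\sum_{k<m}(\lambda_k-\lambda_m)$. By \cite[V (2.9)]{Mac95}, the number of these submodules is $q^{\delta-d(\lambda)}|G(\Fq)/G_\lambda(\Fq)|$. Also
$$c(\lambda)+c(\lambda^\vee)-c(N^n)=2d(\lambda)-\delta,\qquad |G_\lambda(\Fq)|=q^{d(\lambda)}\Gamma_\lambda .$$
Hence $\int[Y_\lambda][Y_{\lambda^\vee}]=q^{d(\lambda)}/|G_\lambda(\Fq)|=1/\Gamma_\lambda$.

Finally $c_1(E)=u_{(1)}$, and the coefficient of $u_\lambda$ in $u_{(1)}^{|\lambda|}$ is the number of composition series of $M_\lambda$. Pairing with $[Y_{\lambda^\vee}]$ gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:Totaro}]
The Chern polynomial of $\mathcal K$ is
$$C(u)=\prod_m\frac{1+x_mu}{1+qx_mu},$$
so $c_j(\mathcal K)=(-q)^jQ_j$ by \eqref{eq:Q}. Modulo $l$ we have $q^r=1$, and the product $\prod_{a=0}^{r-1}C(q^au)$ telescopes to $1$. In terms of the Chern roots $y_1,\dots,y_N$ of $\mathcal K$, this product is $\prod_j(1-(-y_ju)^r)$. So the stated map is well defined. Its source has dimension $r^N$, being a complete intersection with generators of degrees $1,\dots,N$ and relations of degrees $r,2r,\dots,Nr$.

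The image is generated by the $Q_j$, so it is spanned by the $Q_\lambda$. Those with $\lambda_1>N$ vanish by \eqref{eq:J}. The scalar $b_\lambda(t)$ is nonzero modulo $l$ exactly when $m_j(\lambda)<r$ for all $j\ge1$. Since $n\ge(r-1)N$, there are $r^N$ such partitions with $\lambda_1\le N$. For these, $Q_\lambda$ is a nonzero multiple of $[Y_\lambda]$. They are linearly independent in $A^*(\Gr)\otimes\mathbb F_l$ by Proposition \ref{prop:Chow} and the second inclusion in \eqref{eq:J}. Thus the image has the stated basis and has dimension $r^N$, so the map is injective.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al19} P. Alexandersson, \emph{Non-symmetric Macdonald polynomials and Demazure--Lusztig operators}, arXiv:1602.05153.
\bibitem{BW22} A. Borodin and M. Wheeler, \emph{Nonsymmetric Macdonald polynomials via integrable vertex models}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{Br18} D. Brokemper, \emph{On the Chow ring of the stack of truncated Barsotti--Tate groups}, Pacific J. Math. 296 (2018).
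\bibitem{CG97} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem{EG98} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem{Fu00} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000).
\bibitem{Kim} D. Kim, \emph{Homology class of a Deligne--Lusztig variety and its analogues}, arXiv:1603.09295.
\bibitem{Ki94} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{KM05} A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005).
\bibitem{La56} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956).
\bibitem{Lu85} G. Lusztig, \emph{Equivariant $K$-theory and representations of Hecke algebras}, Proc. Amer. Math. Soc. 94 (1985).
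\bibitem{Mac95} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem{MNS} L. C. Mihalcea, H. Naruse and C. Su, \emph{Chevalley formulae for the motivic Chern classes of Schubert cells and for the stable envelopes}, arXiv:2312.17200.
\bibitem{NN17} M. Nakagawa and H. Naruse, \emph{The universal factorial Hall--Littlewood $P$- and $Q$-functions}, arXiv:1705.04791.
\bibitem{NW26} K.-H. Nguyen-Dang and Z. Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.
\bibitem{Pr91} P. Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Lecture Notes in Math. 1478, Springer, 1991.
\bibitem{Pr15} P. Pragacz, \emph{A Gysin formula for Hall--Littlewood polynomials}, arXiv:1403.0788.
\bibitem{Re05} M. Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory 8 (2005).
\bibitem{To03} B. Totaro, \emph{Towards a Schubert calculus for complex reflection groups}, Math. Proc. Cambridge Philos. Soc. 134 (2003).
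\bibitem{Vi13} R. Virk, \emph{On Hall--Littlewood polynomials}, arXiv:1309.2997.
\bibitem{XXZ} Y. Xiao, R. Xiong and H. Zhang, \emph{Hybrid pipe dreams for key polynomials}, arXiv preprint, November 2024.
\end{thebibliography}

\end{document}
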